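# The Price of Face-to-Face Communication in Robot Evacuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $k$ unit-speed robots start at a common point of a known domain and must all reach an exit whose position is unknown. Wireless robots can talk at any distance, while face-to-face robots can talk only when they meet. So far the two models have been compared one domain at a time. We determine the largest ratio of their optimal worst-case evacuation times over all domains, for every number of robots. It is exactly $11/6$ for two robots, $17/9$ for three, and $25/13$ for every $k\ge4$. For two robots in convex regions of normed spaces it is exactly $(10+3\sqrt5)/11\approx1.519$. The detour that achieves this last ratio also improves the face-to-face evacuation time of the equilateral triangle from $2.3367$ to $2.2887$, and that of the square from $3.4645$ to $3.428$.

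## 1 Introduction

A team can search a domain faster than a single robot by dividing the work. In an *evacuation* problem the object sought is an exit, and the task ends only when the last robot has reached it. Dividing the work now has a cost, because the robot that finds the exit has to tell the others. With *wireless* communication this takes no time. With *face-to-face* communication the news must be carried, and the robots may have to interrupt their search just to give it a chance to arrive.

Czyzowicz, Georgiou, Kranakis, Narayanan, Opatrny and Vogtenhuber [8] discovered that such interruptions pay off. On a disk, two robots gain by leaving the boundary for a *forced meeting* even if neither has found anything, and on the vertices of a hexagon such a strategy is optimal. Their work and its successors raise a question that does not depend on any particular shape: how much time can be lost by having to communicate face to face?

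A factor of $2$ is easy to achieve. The robots run the wireless search to its end, gather at the last point searched, and walk back to the exit. We show that this factor is never necessary, and we find the best possible factor for every size of the team.

### 1.1 Related work

Czyzowicz et al. [7] introduced evacuation from the unit disk in both models. They proved that two wireless robots need exactly $1+2\pi/3+\sqrt3\approx4.826$, and they placed the face-to-face optimum between $5.199$ and $5.740$. These bounds became $5.255$ and $5.628$ in [8]. Brandt et al. [3] reached $5.625$ with a detour that avoids the forced meeting, and Disser and Schmitt [10] reached $5.6234$ with two detours.

Triangles and squares were studied in the wireless model in [9] and in the face-to-face model by Chuangpishit et al. [5]. The latter paper uses recursive detours for two robots and early meetings for larger teams. Its two-robot upper bounds, $2.3367$ for the unit equilateral triangle and $3.4645$ for the unit square, are the best we know of. Other work concerns $\ell_p$ disks [11] and graphs with several exits [2]; see also the survey [6]. On the infinite line one measures time relative to the distance of the exit. There wireless robots achieve ratio $3$ [1], while face-to-face robots need ratio $9$ [4]. We know of no earlier tight comparison of the two models over all domains.

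We build on several ideas from these papers. Forced meetings and detours come from [8], and repeated detours without a meeting come from [3, 5]. That news travels no faster than a robot underlies the hexagon bound of [8], the Meeting Lemma of [5] and the lower bound of [4]. Our Lemma 3.1 is a general form of this observation.

### 1.2 Preliminaries and notation

An *instance* consists of a metric space $(M,d)$ in which any two points are joined by a shortest path, a starting point $o\in M$, and a set $X\subseteq M$ of possible exits. Examples of $M$ are convex regions, polygons with obstacles, surfaces, and networks in which robots move continuously along edges. The instance is *convex* if $M$ is a convex subset of a normed space.

Robots $R_1,\dots,R_k$ start at $o$ at time $0$ and have maximum speed $1$. They are deterministic, and they know the instance, the time and each other's algorithms. A robot recognizes the exit by standing on it. The *evacuation time* of an algorithm is the supremum, over $x\in X$, of the time at which all robots are at the exit $x$.

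The *default trajectory* $\gamma_i$ of $R_i$ is its trajectory when no exit is present. We write $\tau(x)$ for the first time at which a default trajectory visits $x$. In the wireless model all robots learn of the exit $x$ at time $\tau(x)$.

In the face-to-face model a robot perceives only its own location. It follows its default trajectory at least until it is *alerted*, that is, until it first observes something that differs from the execution without an exit. At the moment of its alert, a robot stands

- on the exit, or
- at the actual position of a robot alerted strictly earlier, or
- at the default position of a robot alerted strictly earlier.

The third case allows a robot to learn from a partner's *absence* at a meeting. Our lower bounds allow such signals, and our algorithm for three robots uses one.

Let $W_k$ and $F_k$ be the infimal evacuation times of an instance in the wireless and face-to-face models. The *price of face-to-face communication* in a class of instances is the supremum of $F_k/W_k$ over those with $0<W_k<\infty$. We write $\varphi=(1+\sqrt5)/2$ and $\kappa=(10+3\sqrt5)/11$.

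### 1.3 Outline and results of the paper

**Theorem 1.1.** *Over all instances, the price of face-to-face communication is*

$$\frac{11}{6}\quad\text{for }k=2,\qquad \frac{17}{9}\quad\text{for }k=3,\qquad \frac{25}{13}\quad\text{for every }k\ge4 .$$

*In each case it is attained on a finite network.*

**Theorem 1.2.** *Over convex instances, the price for two robots is $\kappa\approx1.5189$.*

Section 2 proves the upper bounds by converting an arbitrary wireless algorithm into a face-to-face one. It also contains the new algorithms for the triangle and the square. Section 3 proves the matching lower bounds, which hold for all face-to-face algorithms. For two and three robots the obstacle is the speed of news. From four robots on there is a second obstacle: a finder can pass on its news in only two places, the one where it goes and the one where it fails to appear.

## 2 Evacuation Algorithms

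Fix a wireless algorithm with evacuation time at most $W$ and default trajectories $\gamma_i$. The *owner* of an exit $x$ is the robot of least index that visits $x$ at time $\tau(x)$. Define the closed sets

$$P_i=\{t\in[0,W] : d(\gamma_i(t),\gamma_j(t))\le W-t\text{ for all }j\},\qquad P=P_1\cup\dots\cup P_k .$$

If $R_i$ owns $x$, then $\tau(x)\in P_i$, because every robot can reach $x$ by time $W$. Hence $t^*=\sup_x\tau(x)$ lies in some $P_i$. We change the trajectories after time $t^*$ so that all robots walk to $z=\gamma_i(t^*)$ and wait there. Then every $\gamma_j$ runs from $o$ to $z$ during $[0,W]$, and every $P_j$ contains $0$ and $W$.

Throughout the conversions, $\gamma_i$ denotes these wireless trajectories and $s=\tau(x)$ is the time at which they find the exit. Unless we say otherwise, a robot ignores the exit except when it finds it as its owner. When robots learn of the exit at a meeting, they take a shortest path to it. We rescale $W$ as convenient.

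### 2.1 Evacuation algorithm $\mathcal A$ for two robots

Let $W=6$, and let $b$ be the largest element of $P\cap[0,5]$. Every exit has $s\le b$ or $s>5$.

**Algorithm $\mathcal A$.** Each robot $R_i$ follows $\gamma_i$ up to $\gamma_i(b)$. The robots then meet at the midpoint of a shortest path between them. If neither has found the exit, each returns to $\gamma_i(b)$ and follows $\gamma_i$ to $z$.

**Lemma 2.1.** *Algorithm $\mathcal A$ has evacuation time at most $11$.*

*Proof.* The distance $\rho=d(\gamma_1(b),\gamma_2(b))$ is at most $\min\{2b,6-b\}\le4$. If $s\le b$, the robots reach the exit by time $b+\rho+(b-s)\le6+b\le11$. If $s>5$, they reach $z$ by time $6+\rho\le10$, and the exit is within distance $6-s<1$ of $z$. ∎

### 2.2 Evacuation algorithms $\mathcal B_0$ and $\mathcal B_1$ for any number of robots

Let $W\ge2$, and let $b$ be the largest element of $P\cap[0,W-2]$. Renumber the robots so that $b\in P_1$. Every exit has $s\le b$ or $s>W-2$, and an exit of the second kind is within distance $2$ of $z$. In both algorithms each $R_i$ first follows $\gamma_i$ up to $\gamma_i(b)$.

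**Algorithm $\mathcal B_0$.** All robots return to $o$ and meet there at time $2b$. If no exit is reported, each $R_i$ follows the whole of $\gamma_i$ to $z$.

**Algorithm $\mathcal B_1$.** All robots meet at $\gamma_1(b)$ at time $W$, which is possible since $b\in P_1$. Suppose no exit is reported, and let $b_i=\min(P_i\cap[W-2,W])$. Robot $R_i$ follows $\gamma_1$ from $\gamma_1(b)$ to $\gamma_1(b_i)$, crosses to $\gamma_i(b_i)$, and follows $\gamma_i$ to $z$. There it waits for the others.

**Lemma 2.2.** *Algorithm $\mathcal B_0$ has evacuation time at most $2W-1$ if $b\le(W-3)/2$. Algorithm $\mathcal B_1$ has evacuation time at most $2W-1$ if $b\ge5$.*

*Proof.* Algorithm $\mathcal B_0$ takes time at most $3b$ if $s\le b$, and at most $2b+W+2$ otherwise. Both bounds are at most $2W-1$ when $b\le(W-3)/2$.

Consider $\mathcal B_1$ and an exit $x=\gamma_i(s)$ owned by $R_i$. Suppose $s\le b$. The route through $o$ gives $d(\gamma_1(b),x)\le b+s$. The route through $\gamma_i(b)$ gives $d(\gamma_1(b),x)\le(W-b)+(b-s)=W-s$. The average of these bounds is $(W+b)/2\le W-1$, so the robots evacuate by time $2W-1$.

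Suppose $s>W-2$. Then $s\ge b_i$, so $R_i$ finds the exit on its way to $z$. Every robot $R_j$ reaches $z$ by time

$$W+(b_j-b)+(W-b_j)+2=2W-b+2\le2W-3,$$

and two more time units suffice. ∎

For $W=13$ the two conditions of Lemma 2.2 cover all values of $b$. For $W=9$ they leave the range $3<b<5$, which three robots can handle in another way.

### 2.3 Evacuation algorithm $\mathcal C$ for three robots

Let $k=3$ and $W=9$. Let $b\in P_1$ be as in Section 2.2, with $3<b<5$.

**Algorithm $\mathcal C$.** The schedule has three phases.

- *First search phase.* Each $R_i$ follows $\gamma_i$ up to $\gamma_i(b)$.
- *Waiting phase.* Robots $R_1$ and $R_2$ meet at the midpoint of a shortest path between them. They reach $\gamma_1(b)$ together by time $9$ and $\gamma_1(4)$ by time $10$. Robot $R_3$ goes to $\gamma_3(4)$. All wait until time $10$.
- *Second search phase.* Robots $R_1,R_2$ follow $\gamma_1$ and $R_3$ follows $\gamma_3$, so that all meet at $z$ at time $15$. If no exit is reported, they walk backwards along $\gamma_2$ until they find it.

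An owner that finds the exit in the first phase leaves the schedule at once. If it is $R_3$, it goes to $\gamma_1(4)$ and informs both other robots. If it is $R_1$ or $R_2$, it goes to $\gamma_3(4)$ and informs $R_3$. In that case its partner misses it at the midpoint. The partner then crosses to the owner's trajectory and walks backwards along it until it finds the exit.

**Lemma 2.3.** *Algorithm $\mathcal C$ has evacuation time at most $17$.*

*Proof.* An exit with $s>7$ is reached by time $15+2$. Let $x=\gamma_i(s)$ with $s\in P_i$ and $s\le b$. The routes through $o$ and through $\gamma_j(s)$ give

$$d(x,\gamma_j(4))\le\begin{cases}s+4,&0\le s\le3,\\ 13-2s,&3\le s\le4,\\ 5,&4\le s\le5.\end{cases}$$

In every case this is at most $10-s$ and at most $7$. So the owner arrives by time $10$, and it is back at $x$ with the robots it informs by time $17$. A partner that misses the owner reaches $\gamma_i(b)$ by time $9$ and $x$ by time $14$. ∎

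Lemmas 2.1, 2.2 and 2.3 give the upper bounds of Theorem 1.1.

**Theorem 2.4.** *Every instance satisfies $F_2\le\frac{11}{6}W_2$, $F_3\le\frac{17}{9}W_3$, and $F_k\le\frac{25}{13}W_k$ for all $k$.*

### 2.4 Evacuation algorithm $\mathcal D$ for convex regions

In a convex region there is a better way to collect news than a forced meeting. A robot can trace a scaled-down copy of its partner's path.

**Lemma 2.5 (Detour Lemma).** *In a convex region, let one robot be at $p$ at time $t$, and let its partner follow a trajectory $\gamma$ until time $\sigma'$. Let $\sigma\le\sigma'$, $t'>t$ and $D$ satisfy*

$$\|\gamma(\sigma)-p\|\le D,\qquad \sigma'+\|\gamma(\sigma')-p\|\le t',\qquad \lambda:=\frac{t'-t}{D+t'-\sigma}<1 .$$

*Put $p_s=p+\lambda(\gamma(s)-p)$. The first robot can make a round trip from $p$ during $[t,t']$ with the following property. If the partner finds the exit at $\gamma(s)$ at a time $s\le\sigma'$, then both robots can evacuate by time $t+D$, provided that*

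$$\|\gamma(s)-p\|\le D-\frac{\lambda}{1-\lambda}\,|s-\sigma| . \tag{1}$$

*For $s<\sigma$ it suffices that $\|\gamma(s)-p_\sigma\|\le(1-\lambda)D$.*

*Proof.* The robot walks to $p_\sigma$ and then, for $\sigma\le s\le\sigma'$, is at $p_s$ at time

$$t_s=t+\lambda(D+s-\sigma)=t'-\lambda(t'-s).$$

From $p_{\sigma'}$ it returns to $p$. By the hypotheses this needs speed at most $1$ and ends by time $t'$.

Let $\sigma\le s\le\sigma'$. Since $\|\gamma(s)-p\|\le t'-s$, we have

$$\|\gamma(s)-p_s\|=(1-\lambda)\|\gamma(s)-p\|\le t_s-s .$$

So the finder can meet the robot at $p_s$ at time $t_s$. They reach the exit at time $t_s+(1-\lambda)\|\gamma(s)-p\|$, which is at most $t+D$ by (1).

If $s<\sigma$, the finder continues to $\gamma(\sigma)$ and then meets the robot at $p_\sigma$ at time $t+\lambda D$. The way back has length

$$\|\gamma(s)-p_\sigma\|\le(1-\lambda)\|\gamma(s)-p\|+\lambda(\sigma-s),$$

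which is at most $(1-\lambda)D$ by (1). ∎

**Theorem 2.6.** *Every convex instance satisfies $F_2\le\kappa W_2$.*

*Proof.* Let $W=1$. On each open interval of $[0,1]\setminus P$, replace both wireless trajectories by straight motion at constant speed. Their positions at the times in $P$ are unchanged. By convexity of the norm, $\|\gamma_1(t)-\gamma_2(t)\|\le1-t$ now holds for all $t$. Therefore

$$\|\gamma_i(s)-\gamma_j(b)\|\le\min\{b+s,\,1-s\}\qquad(0\le s\le b\le 1). \tag{2}$$

Put $r_1=2/(4+\sqrt5)$, $r_n=r_1\varphi^{-2(n-1)}$ and $b_n=1-r_n$. Then

$$2-\tfrac32r_1=\kappa=1+\varphi r_1,\qquad \sum_{j\ge n}r_j=\varphi r_n,\qquad r_{n-1}-r_n=\varphi r_n .$$

**Algorithm $\mathcal D$** works in rounds $n=1,2,\dots$. In round $n$ each $R_i$ follows $\gamma_i$ up to $\gamma_i(b_n)$ and then makes a detour of duration $r_n$. To specify the detour, subtract the earlier delay $r_1+\dots+r_{n-1}$ from the clock and apply Lemma 2.5 with $t=\sigma'=b_n$ and $t'=1$.

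In round $1$ take $\sigma=r_1/2$ and $D=1-r_1/2$. The bound (2) equals $D-|s-\sigma|$, and $\lambda=r_1/(2-r_1)<1/2$. So (1) holds for $0\le s\le b_1$. These exits are evacuated by time $b_1+D=2-\frac32r_1=\kappa$.

In round $n\ge2$ take $\sigma=b_{n-1}$ and $D=r_{n-1}$. For $b_{n-1}<s\le b_n$ the bound (2) is at most $1-s=D-|s-\sigma|$, and $\lambda=r_n/(2r_{n-1})<1/2$. So (1) holds again. On the true clock these exits are evacuated by time

$$\sum_{j<n}r_j+b_n+r_{n-1}=1+\sum_{j<n}r_j+\varphi r_n=1+\varphi r_1=\kappa .$$

Finally, both robots reach $z$ at time $1+\sum_jr_j=\kappa$, which covers $s=1$. ∎

Stopping the detours after finitely many rounds costs an arbitrarily small amount. The same applies to the next two algorithms.

### 2.5 The triangle and the square

**Theorem 2.7.** *Let two face-to-face robots start at the centre of a polygon with an exit on its boundary. They can evacuate the unit equilateral triangle in time $2+\sqrt3/6<2.2887$, and the unit square in time $1+\sqrt2/2+(2+\sqrt{10})/3<3.428$.*

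*Proof.* Both algorithms are symmetric, so we assume that $R_1$ finds the exit. Let $\gamma$ be its path along the boundary.

*The triangle $ABC$.* The robots walk to the midpoint of $BC$, and from there $R_1$ goes to $B$ and $R_2$ to $C$. This takes time $\sqrt3/6+1/2$. We reset the clock to $0$ and show that time $3/2$ suffices.

Each robot walks a distance $5/8$ towards $A$; let $p$ be the position of $R_2$. It then makes the detour of Lemma 2.5 with

$$t=\tfrac58,\qquad t'=\tfrac{15}{16},\qquad \sigma=0,\qquad \sigma'=\tfrac{29}{64},\qquad D=\tfrac78,\qquad \tfrac{\lambda}{1-\lambda}=\tfrac5{24}.$$

This round is repeated on the remaining triangle with apex $A$, scaled by $3/8$ each time. Since $\frac{15}{16}+\frac38\cdot\frac32=\frac32$, it suffices to treat the exits with $-\frac12\le s\le\frac58$.

At $s=-\frac12,\,0,\,\frac{29}{64}$ the distance $\|\gamma(s)-p\|$ equals $\frac{\sqrt{21}}8,\,\frac78,\,\frac{31}{64}$. So the hypotheses of the lemma hold, and (1) holds at these three points. By convexity along each side, (1) holds in between. Thus the exits with $s\le\frac{29}{64}$ are evacuated by time $t+D=\frac32$.

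For $\frac{29}{64}<s\le\frac58$, robot $R_1$ walks to the point $q$ of $CA$ at distance $\frac5{16}$ from $A$, which $R_2$ passes at time $1$. It arrives by time $\frac58+\frac{\sqrt{31}}{16}<1$. By convexity the way back has length at most $\max\{\frac{\sqrt{31}}{16},\frac{\sqrt{925}}{64}\}<\frac12$.

*The square $[0,1]^2$.* The robots walk to $(0,0)$, and from there $R_1$ goes to $(0,1)$ and $R_2$ to $(1,0)$. This takes time $\sqrt2/2+1$. We reset the clock and show that time $L=(2+\sqrt{10})/3$ suffices.

Each robot walks a distance $2/3$ towards $(1,1)$, so $p=(1,\frac23)$. It then makes the detour with

$$t=\sigma'=\tfrac23,\qquad t'=\tfrac23L,\qquad \sigma=0,\qquad D=\tfrac{\sqrt{10}}3 .$$

Here $\sigma'+\|\gamma(\sigma')-p\|=(2+\sqrt2)/3<t'$ and $\lambda<1/4$. The round is repeated, scaled by $1/3$ each time. Since $t'+L/3=L$, it again suffices to treat the exits found before the first detour.

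Condition (1) holds at $s=0$ and $s=\frac23$, and hence in between. For an exit $(0,y)$ with $y\ge\frac23$, the point $p_\sigma=(1-\lambda,\frac{2+\lambda}3)$ is no farther from $(0,y)$ than from $(0,1)$. So the last clause of Lemma 2.5 applies. For $y<\frac23$, robot $R_1$ crosses to $(1,y)$ and meets $R_2$ there at time $y$. They evacuate at time $y+1<L$. ∎

## 3 Lower Bounds

In this section $\gamma_i$ and $\tau$ refer to an arbitrary face-to-face algorithm with evacuation time at most $T$. An *event* is a pair $(p,t)$ of a point and a time. We write $(p,t)\preceq(q,u)$ if $d(p,q)\le u-t$. This relation is transitive, and any two events on one trajectory are comparable.

**Lemma 3.1.** *Let the exit be $x$. Then $\tau(x)\le T$, and for every robot $R_i$:*

1. *If $R_i$ is not alerted before time $t$, then $t+d(\gamma_i(t),x)\le T$.*
2. *If $R_i$ is alerted by time $t$, then $(x,\tau(x))\preceq(\gamma_i(t),t)$.*
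3. *If $0\le s\le\tau(x)$, then $d\big(\gamma_i(\frac{T+s}2),x\big)\le\frac{T-s}2$.*

*Proof.* Every robot stands on $x$, and so is alerted, by time $T$. Until its alert it follows its default trajectory. This gives part 1.

We show, in the order of the alerts, that every alert event $E$ satisfies $(x,\tau(x))\preceq E$. This is clear if the robot stands on $x$. Otherwise $E$ lies on the actual or default trajectory of a robot alerted earlier, and both of these trajectories pass through that earlier alert. This proves part 2, and also $\tau(x)\le T$.

For part 3, one of parts 1 and 2 applies at $t=(T+s)/2$, and either gives the bound. ∎

### 3.1 Networks

We define a network $G_k$ with the following parameters.

| $k$ | $\ell$ | $H$ | $e$ | $W=H+e$ | $T_0=2W-1$ |
|---|---|---|---|---|---|
| $2$ | $2$ | $5$ | $1$ | $6$ | $11$ |
| $3$ | $3$ | $7$ | $2$ | $9$ | $17$ |
| $\ge4$ | $4$ | $11$ | $2$ | $13$ | $25$ |

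The start $o$ is joined to vertices $h_1,\dots,h_k$ by $k$ *legs* of length $H$. We write $[j,\theta]$ for the point of leg $j$ at distance, or *height*, $\theta$ from $o$. The *top vertices* are $h_1,\dots,h_k$ and one more vertex $z$. Any two of them are joined by a *top edge* of length $e$. For $k\ge4$ only, any two of the points $m_j=[j,5]$ are joined by a *rung* of length $8$.

The possible exits are the leg points of height at most $\ell$, the top vertices and, for $k\ge4$, the points $m_j$.

Wireless robots evacuate $G_k$ in time $W$ if $R_j$ climbs leg $j$ and continues to $z$. Indeed, an exit at height $s\le\ell$ costs $3s\le W$, an exit $m_j$ costs $5+8$, and a top vertex costs $H+e$.

We show that face-to-face robots need time $T_0$. Suppose for a contradiction that $T<T_0$. By increasing $T$ we may assume $T>T_0-1$. The first two lemmas show that the low exits hold every robot back.

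**Lemma 3.2.** *Let $0\le s\le\ell$ and $d(o,p)\le(T_0-3s)/2$. Then $d(p,[c,s])\ge d(o,p)+s$ for some leg $c$.*

*Proof.* For $a\ne c$, a path from $[a,\theta]$ to $[c,s]$ passes through $o$, or traverses a rung, or traverses a top edge. Its length is then at least $\theta+s$, or $|\theta-5|+8+(5-s)$, or $2H+e-\theta-s$, respectively. Since $s\le4$, the second quantity is at least the first. Hence

$$d([a,\theta],[c,s])=\theta+s\qquad\text{if }\theta+s\le H+e/2 . \tag{3}$$

Now put $\theta=d(o,p)$. If $p$ is on a leg, then $\theta+s\le(T_0+\theta)/3\le(T_0+H)/3\le H+e/2$, and (3) applies. If $p$ is on a rung, choose a leg $c$ that the rung does not touch, and apply (3) to both ends of the rung.

Suppose $p$ is inside a top edge. Then $\theta>H$, so $s\le e/2$ and (3) applies to every $h_a$ with $a\ne c$. Also $\theta+s\le T_0/2<W$, so a path from $p$ to $[c,s]$ through $z$ has length at least $(W-\theta)+(W-s)\ge\theta+s$. This settles the claim whenever some leg $c$ does not touch the edge.

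The remaining case is $k=2$ with $p$ on the edge $h_1h_2$. Let $h_c$ be the end farther from $p$. A path through $h_c$ has length at least $(6-\theta)+(5-s)\ge\theta+s$, and (3) handles the other end. ∎

**Lemma 3.3.** *Let $t_0=(T+\ell)/2$. No default trajectory visits a top vertex by time $t_0$, and $d(o,\gamma_i(t))\le t-2\ell$ for all $i$ and all $t\ge t_0$.*

*Proof.* The function $f(s)=d\big(o,\gamma_i(\frac{T+s}2)\big)+\frac32s$ is continuous on $[0,\ell]$, and $f(0)\le T/2$. Every exit at height $s$ has $\tau\ge s$. So if $f(s)\le T_0/2$, then Lemma 3.2 and Lemma 3.1(3) give $f(s)\le T/2$. Thus $f$ takes no value in $(T/2,T_0/2]$, and by continuity $f(\ell)\le T/2$.

This says that $d(o,\gamma_i(t_0))\le t_0-2\ell$, which gives the second claim. For $t\le t_0$ it gives

$$d(o,\gamma_i(t))\le\min\{t,\;2t_0-2\ell-t\}\le(T-\ell)/2<H .\qquad∎$$

Call a top vertex $v$ *late* if $\tau(v)\ge T_0-2e$.

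**Lemma 3.4.** *At most two top vertices are late.*

*Proof.* Lemma 3.1(3) with $s=T_0-2e$ gives one point at distance less than $e$ from every late vertex. No point of $G_k$ is that close to three top vertices. ∎

**Theorem 3.5.** *Every face-to-face algorithm for $k$ robots on $G_k$ has evacuation time at least $T_0$.*

*Proof.* By Lemma 3.3, $\tau(h_j)\ge H+2\ell$ for all $j$, and $\tau(z)\ge W+2\ell$. For $k=2$ and $k=3$ we have $H+2\ell=T_0-2e$. So all $k+1$ top vertices are late, contradicting Lemma 3.4.

Let $k\ge4$, so that $24<T<25$. Here $\tau(z)\ge21$, so $z$ is late and at most one $h_j$ is late. We can therefore choose a leg $c$ and a set $A$ of three other legs with $19\le\tau(h_a)<21$ for all $a\in A$. We show that news of an exit at $m_c$ cannot reach the visitors of these three vertices in time.

*Step 1: where the visitors are.* Put $t_1=(T+7)/2$, so that $15.5<t_1<16$. For $a\in A$, let $Q_a$ be a robot that visits $h_a$ first, and let $w_a$ be its default position at time $t_1$. Then

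$$d(w_a,h_a)<21-t_1<5.5,\qquad d(o,w_a)\le t_1-8<8 .$$

So $w_a$ is on neither a rung nor a top edge. It is not on a leg other than $a$, since the two distances would then add up to $13$. Hence $w_a=[a,\eta_a]$ with $t_1-10<\eta_a<8$.

For $j\ne a$, the path from $m_j$ along the rung to $m_a$ and up to $w_a$ has length $\eta_a+3$. Any other simple path between these points uses $o$, a top edge or two rungs. Its length is then at least $\min\{\eta_a+5,\,19-\eta_a,\,16\}$, which exceeds both $\eta_a+3$ and $t_1-5$. In particular,

$$d(m_j,w_a)=\eta_a+3>t_1-7>8 . \tag{4}$$

Thus $t_1+d(w_a,m_j)>T$. By Lemma 3.1(1), if the exit is $m_j$, then $Q_a$ is alerted before time $t_1$.

*Step 2: no robot is spare.* For any $j$, choose $a\in A\setminus\{j\}$. Lemma 3.1(2) and (4) give $\tau(m_j)<7$. The $k$ points $m_j$ have $\tau(m_j)\ge5$ and mutual distance $8$, so their first visitors are distinct. We renumber so that $R_j$ visits $m_j$ first.

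From now on the exit is $m_c$. By Lemma 3.1(2), a robot $R_j$ with $j\ne c$ is not yet alerted at time $\tau(m_j)$. Its alert event $(q,u)$ therefore satisfies $u\ge5+d(m_j,q)$, and so

$$u+d(m_c,q)\ge13 . \tag{5}$$

*Step 3: the news comes from two trajectories.* We claim that for each $a\in A$ there is an event $E_a$ on the actual or default trajectory of $R_c$ that satisfies (5) and

$$(m_c,5)\preceq E_a\preceq(w_a,t_1).$$

If $Q_a=R_c$, take $E_a=(w_a,t_1)$. Otherwise trace the alert of $Q_a$ backwards, from each robot to the one that alerted it. The chain ends at a robot that is alerted on the exit. If this were not $R_c$, its alert would occur at time at least $13$ by (5), too late to precede $(w_a,t_1)$ by (4). So $R_c$ is in the chain, and we let $E_a$ be the alert in the chain that it causes.

*Step 4: one trajectory cannot serve two legs.* Two of the three events $E_a$ lie on the same trajectory, say $E_a=(q,u)\preceq E_{a'}$. For both $\alpha\in\{a,a'\}$ there is then a walk from $m_c$ through $q$ to $w_\alpha$ of length at most $t_1-5$.

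By Step 1 this walk contains the shortest path $\Gamma_\alpha$ from $m_c$ to $w_\alpha$. By (4) it is longer than $\Gamma_\alpha$ by less than $2$. So $q$ is at distance less than $1$ from both $\Gamma_a$ and $\Gamma_{a'}$. Every path of length less than $2$ between $\Gamma_a$ and $\Gamma_{a'}$ passes through $m_c$, and hence $d(q,m_c)<1$.

Now (5) gives $u>12$, and (4) gives $d(q,w_a)>7$. This contradicts $(q,u)\preceq(w_a,t_1)$, since $t_1<16$. ∎

The ratios $T_0/W$ are $11/6$, $17/9$ and $25/13$. Together with Theorem 2.4, this proves Theorem 1.1.

### 3.2 Convex regions

**Theorem 3.6.** *For every integer $N\ge3$ there is a convex instance in $\ell_\infty^{2N}$ with $W_2\le N$ and $F_2\ge\kappa N-3$.*

*Proof.* Join two points $o$ and $z$ by two *sides* of length $N$. Let $X$ consist of the $2N$ points of integer height on these sides. For $0<s<N$, join the two points of height $s$ by an edge of length $N-s$. In this graph, points of heights $s\le h$ have distance $h-s$ on the same side and distance

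$$\min\{s+h,\;N-s\} \tag{6}$$

on opposite sides.

The Fréchet map $x\mapsto(d(x,y))_{y\in X}$ embeds $X$ isometrically in $\ell_\infty^{2N}$. Let $M$ be the convex hull of the image. Two wireless robots that climb one side each evacuate in time $N$.

For a face-to-face algorithm, apply Lemma 3.1 to the first visitor of an exit $y$. For all $x,y\in X$ we obtain

$$\tau(y)+d(x,y)\le T\qquad\text{or}\qquad \tau(y)\ge\tau(x)+d(x,y). \tag{7}$$

Let $X_r$ be the set of exits of height at least $N-r$. Let $\theta(r)=T-\min_{x\in X_r}\tau(x)$ be the time that remains when the search of $X_r$ begins.

**Claim 3.7.** *For integers $0\le r\le N/3$ we have $\theta(r)\ge\varphi r-1$.*

*Proof of the claim.* We use induction on $r$; the case $r=0$ is clear. Write $\theta=\theta(r)$, and assume $\theta<2r$, since otherwise we are done. Shift the clock so that $X_r$ is first visited at time $0$. The deadline is then $\theta$. Put $u=\theta-r<r$.

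Let $x_1,x_2$ be the two exits of height $N-r$. By (6), each has distance $r$ from every point of $X_r$ on the other side. So by (7) every $y\in X_r$ is either *early*, with $\tau(y)\le u$, or *delayed*, with $\tau(y)\ge r$. Again by (7), the first of $x_1,x_2$ to be visited is early. Say this is $x_2$. In particular $u\ge0$.

*Case 1: $x_1$ is early.* As $u<r$, different robots visit $x_1$ and $x_2$ during $[0,u]$. So every early exit is within distance $u$ of one of these points, and has height at most $N-r+u$. Hence all of $X_{r'}$ is delayed, where $r'=\lceil r-u\rceil-1$ satisfies $0\le r'<r$. By induction,

$$\theta\ge r+\theta(r')\ge r+\varphi(2r-\theta-1)-1 .$$

Since $1+2\varphi=\varphi(1+\varphi)$, this gives $\theta\ge\varphi r-1$.

*Case 2: $x_1$ is delayed.* By (7), a delayed exit on the side of $x_2$ would have $\tau\ge2r>\theta$. So all delayed exits lie on the side of $x_1$. Each robot visits at most $u+1$ early exits, and $|X_r|=2r+1$. Therefore the highest and lowest delayed exits are at least $2r-2u-2$ apart. Applying (7) with $y$ the earlier of these two gives $\theta\ge3r-2u-2$. Thus $\theta\ge(5r-2)/3\ge\varphi r-1$. This proves the claim.

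Now take $r=\lfloor r_1N\rfloor$, where $r_1=2/(4+\sqrt5)<1/3$ as in Theorem 2.6. If $T\ge2N-\frac32r-\frac12$, then $T\ge\kappa N-\frac12$ and we are done.

Otherwise let $y\in X_r$ have height $h$, and let $x$ be the exit of height $s=\lceil(N-h)/2\rceil$ on the other side. By (6), $d(x,y)=N-s$, so

$$\tau(y)+d(x,y)\ge h+\frac{N+h-1}2\ge2N-\frac32r-\frac12>T .$$

Hence (7) gives $\tau(y)\ge\tau(x)+N-s\ge N$. This holds for all $y\in X_r$, and Claim 3.7 yields $T\ge N+\varphi r-1\ge\kappa N-3$. ∎

Letting $N\to\infty$ and using Theorem 2.6 proves Theorem 1.2.

## 4 Conclusion

We have determined the worst-case price of face-to-face communication for every number of robots. It grows from two robots to four and is constant from there on. For every $k\ne3$ it is achieved by adding a single forced meeting to a wireless search. The device introduced in [8] for the disk therefore gives the best possible guarantee over all domains. For two robots in convex regions, the best guarantee is achieved by detours that shrink by the factor $\varphi^{2}$.

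These results are tight over classes of domains, and they do not determine the optimum of a given shape such as the disk. The instances of Theorem 3.6 have growing dimension and a non-Euclidean norm, so the price in the Euclidean plane may be smaller than $\kappa$. Its value remains open, as do the price in convex regions for $k\ge3$ and the price for randomized algorithms.
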